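\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}

\title[Lindberg's theorem by the divergence theorem]{Lindberg's theorem on Jacobians in the Hardy space,\\ by the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindberg proved that the absolutely convergent sums of Jacobians of maps in $W^{1,n}(\R^n,\R^n)$ form a set of the first category in the Hardy space $\HH(\R^n)$. We give a short direct proof. For such a sum $h$, the function $r\mapsto\int_{|x|<r}h$ is integrable on $(0,\infty)$, by the divergence theorem. For one explicit function in $\HH$ it is not, and Fatou's lemma finishes the argument. Separately, we identify Lindberg's set: it consists exactly of the $\HH$ functions that are divergences of integrable vector fields.
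\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$ and $B_r=\{x\in\R^n:|x|<r\}$. For $u\colon\R^n\to\R^n$ we write $Ju=\det Du$ and $\|u\|_{W^{1,n}}^n=\int(|u|^n+|Du|^n)$, with Euclidean norms on vectors and matrices.

Fix $\eta\in C_c^\infty(B_1)$ with $\int\eta=1$, and put $\eta_t=t^{-n}\eta(\cdot/t)$. The Hardy space $\HH=\HH(\R^n)$ is defined by the norm
\[
\|h\|_{\HH}=\|Mh\|_{L^1},\qquad Mh=\sup_{t>0}|h*\eta_t| .
\]
Its elements are integrable functions, and $\|h\|_{L^1}\le\|h\|_{\HH}$ because $h*\eta_t\to h$ as $t\to0$; see \cite[Chapter III]{Ste}. The letter $C$ denotes constants depending only on $n$ and $\eta$, and in Section~\ref{s:Lp} also on $p$.

Consider the set
\[
\Sigma=\Big\{\sum_{j=1}^\infty\lambda_j\,Ju^j:\ \|u^j\|_{W^{1,n}}\le1\text{ for all }j,\quad \sum_{j=1}^\infty|\lambda_j|<\infty\Big\}.
\]
Since $J$ is homogeneous, any equivalent norm on $W^{1,n}$ gives the same set. The series converge in $L^1$, since $|Ju|\le|Du|^n$. Coifman, Lions, Meyer and Semmes \cite{CLMS} proved that
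\begin{equation}\label{e:CLMS}
\|Ju\|_{\HH}\le C\|Du\|_{L^n}^n ,
\end{equation}
so the series also converge in $\HH$, and $\Sigma\subset\HH$. They showed that one obtains all of $\HH$ if the condition $\|u^j\|_{W^{1,n}}\le1$ is relaxed to $\|Du^j\|_{L^n}\le1$, and they asked whether $J$ is onto $\HH$. The main theorem of Lindberg's paper \cite{Lin} gives a strong negative answer for $W^{1,n}$.

\begin{theorem}[{Lindberg \cite[Theorem 1.2]{Lin}}]\label{t:main}
For every $n\ge2$, the set $\Sigma$ is of the first category in $\HH(\R^n)$.
\end{theorem}

\subsection*{Previous work}
The simplest earlier proof that I know is Lindberg's own. It argues by contradiction, in three stages.
\begin{enumerate}
\item[(a)] A lemma on convex hulls in Banach spaces, extending lemmas of \cite{CLMS}, shows that if $\Sigma$ is of the second category, then $\{Ju:\|u\|_{W^{1,n}}\le1\}$ is a norming set for the dual of $\HH$.
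\item[(b)] Fefferman's duality theorem turns this into the inequality
\[
\|b\|_{\mathrm{BMO}}\lesssim\sup\Big\{\int b\,Ju:\|u\|_{W^{1,n}}\le1\Big\}.
\]
\item[(c)] This inequality is refuted by dilating $b$, choosing a nearly extremal map for each dilation, integrating by parts, and absorbing terms through Young's inequality with a second parameter.
\end{enumerate}
Hyt\"onen's survey \cite{Hyt2} describes the same route. Guerra, Koch and Lindberg \cite{GKL1} developed the scaling idea into general non-surjectivity criteria, which rest on nonlinear open mapping principles for weak$^*$ continuous operators.

A recent preprint of Suragan \cite{Sur} shows that $J$ is not onto $\HH$ even on the homogeneous space $\dot W^{1,n}$, and that a generic element of $\HH$ is not a Jacobian even locally. That deeper result concerns a single Jacobian, and does not give Theorem~\ref{t:main}, which concerns infinite sums. In fact Suragan's compactly supported counterexample belongs to $\Sigma$, by Corollary~\ref{c:sharp} below.

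\subsection*{What is new}
Section~\ref{s:proof} contains a complete proof of Theorem~\ref{t:main} in which the stages (a)--(c) do not appear. It uses no dual space, no lemma on convex hulls, no rescaling of maps and no absorption argument. The only fact about $\HH$ that it needs, beyond the definition, is $\|h\|_{L^1}\le\|h\|_{\HH}$. Even \eqref{e:CLMS} serves only to place $\Sigma$ inside $\HH$, as the statement presupposes.

The proof also gives an explicit element of $\HH\setminus\Sigma$, which the argument in \cite{Lin} does not:
\begin{equation}\label{e:g}
g(x)=\frac{n-|x|^2}{(1+|x|^2)^{(n+3)/2}} .
\end{equation}

The remaining sections are not needed for Theorem~\ref{t:main}. Section~\ref{s:Lp} shows that the same proof gives Lindberg's $L^p$ version of the theorem. Section~\ref{s:exact} proves that
\[
\Sigma=\HH\cap\{\dive F:F\in L^1(\R^n,\R^n)\},
\]
and that the decay exponent $n+1$ of $g$ is the largest possible for an element of $\HH\setminus\Sigma$. To my knowledge the proof, the example and this description of $\Sigma$ are new.

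The ingredients are classical. The divergence form of the Jacobian also underlies Lindberg's integration by parts. Integrals over concentric balls appear in the study of radial solutions of $Ju=h$, for instance in \cite{GKL2}. The use of closed sublevel sets is familiar from the uniform boundedness principle.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

For $h\in L^1(\R^n)$ put
\[
N(h)=\int_0^\infty\Big|\int_{B_r}h\,dx\Big|\,dr\ \in[0,\infty].
\]
This is a seminorm, except that it may be infinite. Convergence in $L^1$ implies convergence of the integral over each ball, so Fatou's lemma gives
\begin{equation}\label{e:Fatou}
N(h)\le\liminf_{j\to\infty}N(h_j)\qquad\text{whenever }h_j\to h\text{ in }L^1 .
\end{equation}

\subsection*{Step 1: $N$ is finite on $\Sigma$}
Let $u\in C_c^\infty(\R^n,\R^n)$. The identity $Ju\,dx=d(u_1\,du_2\wedge\dots\wedge du_n)$ says that $Ju=\dive F_u$, where $F_u$ is $u_1$ times the first row of the cofactor matrix of $Du$. In particular $|F_u|\le|u||Du|^{n-1}$. By the divergence theorem, polar coordinates and H\"older's inequality,
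\[
N(Ju)\le\int_0^\infty\!\!\int_{\partial B_r}|F_u|\,dS\,dr=\|F_u\|_{L^1}\le\|u\|_{W^{1,n}}^n .
\]
Now $C_c^\infty$ is dense in $W^{1,n}$, and $J\colon W^{1,n}\to L^1$ is continuous by H\"older's inequality. Hence \eqref{e:Fatou} gives $N(Ju)\le\|u\|_{W^{1,n}}^n$ for all $u\in W^{1,n}$. Applying \eqref{e:Fatou} to partial sums, we get $N(h)\le\sum_j|\lambda_j|<\infty$ for every $h=\sum_j\lambda_jJu^j$ in $\Sigma$.

\subsection*{Step 2: $N$ is infinite at a point of $\HH$}
The function \eqref{e:g} is $g=\dive G$, where $G(x)=x\,(1+|x|^2)^{-(n+1)/2}$. By the divergence theorem,
\[
N(g)=|\partial B_1|\int_0^\infty\frac{r^n\,dr}{(1+r^2)^{(n+1)/2}}=\infty .
\]
To check that $g\in\HH$, note that $|g(y)|\le n|y|^{-n-1}$ and $|G(y)|\le\min(1,|y|^{-n})\le|y|^{1/2-n}$. Let $|x|\ge1$. If $t\le|x|/2$, then $|g*\eta_t(x)|\le C|x|^{-n-1}$. If $t>|x|/2$, then
\[
|g*\eta_t(x)|=\Big|\int G(y)\cdot(\nabla\eta_t)(x-y)\,dy\Big|
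\le\frac{C}{t^{n+1}}\int_{B_{3t}}|y|^{1/2-n}\,dy\le Ct^{-n-1/2}.
\]
So $Mg(x)\le C|x|^{-n-1/2}$ for $|x|\ge1$. Also $Mg$ is bounded, because $g$ is. Hence $Mg\in L^1$.

\subsection*{Step 3: conclusion}
By Step 1, $\Sigma$ is covered by the sets
\[
E_k=\{h\in\HH:N(h)\le k\},\qquad k=1,2,\dots
\]
Each $E_k$ is closed in $\HH$, by \eqref{e:Fatou}. Each has empty interior: if $h\in E_k$ and $\varepsilon>0$, then $N(h+\varepsilon g)\ge\varepsilon N(g)-k=\infty$ by Step 2. Thus $\Sigma$ is of the first category. \qed

\begin{remark}
For $v(x)=\phi(|x|)\,x$ one has $Jv=\phi^n+|x|\phi'\phi^{n-1}=\frac1n\dive(\phi^nx)$. Therefore $g=Jv$ for
\[
v(x)=n^{1/n}\,x\,(1+|x|^2)^{-(n+1)/(2n)},
\]
and $|Dv|\le C(1+|x|)^{-1-1/n}\in L^n$. So $g$ is the Jacobian of a single smooth map in $\dot W^{1,n}$, although it does not belong to $\Sigma$. By \eqref{e:CLMS}, this also gives a second proof that $g\in\HH$.
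\end{remark}

\section{The same proof in $L^p$}\label{s:Lp}

\begin{theorem}[{Lindberg \cite[Theorem 7.4]{Lin}}]
Let $1<p<\infty$. The sums $\sum_j\lambda_jJu^j$ with $\|u^j\|_{W^{1,np}}\le1$ and $\sum_j|\lambda_j|<\infty$ form a set of the first category in $L^p(\R^n)$.
\end{theorem}

\begin{proof}
Replace $N$ by
\[
N_p(h)=\Big(\int_0^\infty\Big|\int_{B_r}h\,dx\Big|^p\,|\partial B_r|^{1-p}\,dr\Big)^{1/p}.
\]
This is again a possibly infinite seminorm, and it satisfies \eqref{e:Fatou} for convergence in $L^p$. For a smooth field $F$, the divergence theorem and H\"older's inequality on each sphere give $N_p(\dive F)\le\|F\|_{L^p}$, with equality when $F(x)=\phi(|x|)\,x$.

We have $\|F_u\|_{L^p}\le\|u\|_{L^{np}}\|Du\|_{L^{np}}^{n-1}$, and $J\colon W^{1,np}\to L^p$ is continuous. So, as in Step 1, $N_p$ is finite on all the sums in question. In place of Step 2, take $G_p(x)=x\,(1+|x|^2)^{-(1+n/p)/2}$ and $g_p=\dive G_p$. Then $|g_p|\le C(1+|x|)^{-1-n/p}$, so $g_p\in L^p$, while $N_p(g_p)=\|G_p\|_{L^p}=\infty$. Step 3 is unchanged.
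\end{proof}

\section{An exact description of $\Sigma$}\label{s:exact}

Step 1 rests only on the fact that a Jacobian is the divergence of an integrable field. We now show that there is no other obstruction.

\begin{theorem}\label{t:exact}
A function $h\in\HH$ belongs to $\Sigma$ if and only if $h=\dive F$ in the sense of distributions for some $F\in L^1(\R^n,\R^n)$.
\end{theorem}

This section, unlike the previous two, relies on two standard theorems. An \emph{atom} on a ball $B$ is a function $a$ that vanishes outside $B$ and satisfies $|a|\le|B|^{-1}$ and $\int a=0$.
\begin{itemize}
\item \emph{Atomic decomposition} (Coifman, Latter; see \cite[Chapter III, \S2]{Ste}). Every $h\in\HH$ is the sum in $L^1$ of a series $\sum_j\mu_ja_j$, where the $a_j$ are atoms and $\sum_j|\mu_j|<\infty$.
\item \emph{Bogovski\u{\i}'s theorem} (see \cite[Section III.3]{Gal}). If $a\in L^n(B_1)$ and $\int a=0$, then $a=\dive w$ for some $w\in W_0^{1,n}(B_1,\R^n)$ with $\|w\|_{W^{1,n}}\le C\|a\|_{L^n}$.
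\end{itemize}
The device used below, which turns a divergence into Jacobians by means of cut-off coordinate functions, is adapted from \cite{CLMS} and \cite[Section 3]{Hyt1}.

\begin{proof}
\emph{Necessity.} By density, $Ju=\dive F_u$ and $\|F_u\|_{L^1}\le\|u\|_{W^{1,n}}^n$ for all $u\in W^{1,n}$. Hence $\sum_j\lambda_jJu^j$ is the divergence of the integrable field $\sum_j\lambda_jF_{u^j}$.

\smallskip
\emph{Sufficiency.} For $h\in\Sigma$, let $\|h\|_\Sigma$ be the infimum of $\sum_j|\lambda_j|$ over all representations of $h$. If $h_i\in\Sigma$ and $\sum_i\|h_i\|_\Sigma<\infty$, then $\sum_ih_i$ converges in $L^1$ to an element of $\Sigma$, as one sees by merging representations. We first claim that
\begin{equation}\label{e:atom}
a\in\Sigma\ \text{ and }\ \|a\|_\Sigma\le C\quad\text{for every atom $a$ on a ball of radius at most $n$.}
\end{equation}

Suppose the ball is $B_1$. Take $w$ from Bogovski\u{\i}'s theorem and extend it by zero. Fix $\chi\in C_c^\infty(\R^n,\R^n)$ with $\chi(x)=x$ on $B_1$, and let $u^i$ be $\chi$ with its $i$th component replaced by $w_i$. Then $Ju^i=\partial_iw_i$ on $B_1$, and both sides vanish almost everywhere outside $B_1$. Thus $a=\sum_{i=1}^nJu^i$, with $\|u^i\|_{W^{1,n}}\le C$.

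For a ball with centre $x_0$ and radius $r\le n$, apply this to the atom $r^na(x_0+r\,\cdot)$ and use the maps $u^i((\cdot-x_0)/r)$. This change of variables preserves $\|Du^i\|_{L^n}$ and multiplies $\|u^i\|_{L^n}$ by $r$. This proves \eqref{e:atom}.

Now let $h\in\HH$ be the divergence of an integrable field. Split its atomic decomposition as $h=s+f$, where $s$ collects the atoms on balls of radius at most $1$. By \eqref{e:atom}, $s\in\Sigma$. By the necessity part, $f=h-s=\dive F$ for some $F\in L^1$. It remains to show that $f\in\Sigma$.

Let $Q$ run over the cubes $z+[0,1)^n$ with $z\in\mathbb Z^n$. An atom on a ball of radius $r>1$ is bounded by $Cr^{-n}$, and the ball meets at most $Cr^n$ of these cubes. Therefore
\[
\sum_Q\|f\|_{L^\infty(Q)}\le C\sum_j|\mu_j|<\infty .
\]
Put
\[
f_Q=f\one_Q-\eta*(f\one_Q)+\dive\big(\eta*(F\one_Q)\big).
\]
Then $f_Q$ has integral zero and vanishes outside a ball of radius $1+\sqrt n/2\le n$. So it is a multiple of an atom, and \eqref{e:atom} gives
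\[
\|f_Q\|_\Sigma\le C\|f_Q\|_{L^\infty}\le C\big(\|f\|_{L^\infty(Q)}+\|F\|_{L^1(Q)}\big).
\]
The right side is summable over $Q$. Hence $\Sigma$ contains
\[
\sum_Qf_Q=f-\eta*f+\eta*\dive F=f. \qedhere
\]
\end{proof}

\begin{corollary}\label{c:sharp}
Let $h\in\HH$.
\begin{enumerate}
\item[(i)] If $\int|x||h(x)|\,dx<\infty$, then $h\in\Sigma$. In particular, no element of $\HH\setminus\Sigma$ is $O(|x|^{-n-1-\varepsilon})$ at infinity for any $\varepsilon>0$.
\item[(ii)] If $h$ is radial, then $h\in\Sigma$ if and only if $N(h)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the atomic decomposition, $\int h=0$. Put $F(x)=-x\int_1^\infty h(tx)\,t^{n-1}\,dt$. The substitution $y=tx$ gives, for every $R>0$,
\begin{equation}\label{e:F}
\int_{B_R}|F|\le\int_1^\infty\frac1{t^2}\int_{B_{tR}}|y||h(y)|\,dy\,dt=\int\min(|y|,R)\,|h(y)|\,dy<\infty .
\end{equation}
This bound justifies Fubini's theorem in the next computation. For $\varphi\in C_c^\infty(\R^n)$,
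\[
-\int F\cdot\nabla\varphi=\int h(y)\int_1^\infty\frac{y}{t^2}\cdot\nabla\varphi\Big(\frac yt\Big)\,dt\,dy=\int h\,\big(\varphi-\varphi(0)\big)=\int h\varphi .
\]
Thus $\dive F=h$. Letting $R\to\infty$ in \eqref{e:F} gives $\|F\|_{L^1}\le\int|y||h(y)|\,dy$, so (i) follows from Theorem~\ref{t:exact}.

If $h$ is radial, polar coordinates and $\int h=0$ give
\[
F(x)=\frac{x}{|\partial B_1|\,|x|^n}\int_{B_{|x|}}h ,
\]
and so $\|F\|_{L^1}=N(h)$. Now (ii) follows from Theorem~\ref{t:exact} and Step 1 of Section~\ref{s:proof}.
\end{proof}

\end{document}
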